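# The Springer correspondence in characteristic 2 via Burnside's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue proved that the Springer correspondence is a bijection for adjoint Lie algebras of types $B$, $C$, $D$ in characteristic 2. Her proof rests on the classification of nilpotent orbits and its refinement over finite fields. We give a short proof that uses neither. In the orthogonal cases the relevant set is an affine bundle, and Burnside's lemma shows that it has no more orbits than the underlying vector bundle. The orbits on that vector bundle are bounded by elementary linear algebra.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic 2, and let $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell\ne2$. Varieties and stabilizers are taken reduced, and Tate twists are ignored. Let $p_2(n)$ be the number of pairs of partitions of total size $n$. This is the number of irreducible representations of the Weyl group $W(B_n)=W(C_n)$.

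For an algebraic group $H$ acting on a variety $M$, let $\Pi(H,M)$ be the set of pairs $(\mathrm c,\mathcal F)$, where $\mathrm c$ is an orbit and $\mathcal F$ is an irreducible equivariant local system on $\mathrm c$, up to isomorphism. For $m\in\mathrm c$, these local systems correspond to the irreducible representations of $\pi_0(H_m)$.

Let $G$ be an adjoint group of type $B_n$, $C_n$ or $D_n$ over $k$, with Borel subgroup $B=TU$ and Weyl group $W$. Let $\mathfrak g,\mathfrak b,\mathfrak t,\mathfrak n$ be the Lie algebras of $G,B,T,U$. Let $\mathcal N\subset\mathfrak g$ be the nilpotent variety, and put $d_0=\dim G-\dim T$. Let $\mathfrak t_0\subset\mathfrak t$ consist of the elements with connected centralizer $T$. Then $Y=\operatorname{Ad}(G)\mathfrak t_0$ is the set of regular semisimple elements. The adjoint action gives maps
$$\pi:\widetilde Y=G/T\times\mathfrak t_0\to Y,\qquad \varphi:X=G\times^B\mathfrak b\to\mathfrak g .$$
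Put $K=\varphi_!\Lambda$, and let $\widehat W$ be the set of irreducible representations of $W$.

**Theorem** (Xue [X1, X2]).

1. *The set $Y$ is open and dense, $\pi$ is a principal $W$-bundle, and $K=IC(\mathfrak g,\pi_!\Lambda)$. Hence $\operatorname{End}K=\Lambda[W]$ and $K=\bigoplus_{\rho\in\widehat W}\rho\otimes K_\rho$.*
2. *For each $\rho\in\widehat W$ there is a unique $(\mathrm c,\mathcal F)\in\Pi(G,\mathcal N)$ such that $K_\rho|_{\mathcal N}[d_0]$ is $IC(\bar{\mathrm c},\mathcal F)[\dim\mathrm c]$, extended by zero.*
3. *The resulting map $\gamma:\widehat W\to\Pi(G,\mathcal N)$ is a bijection.*

### Previous work

Parts 1 and 2 and the injectivity of $\gamma$ follow from the methods of Lusztig [L1] and Borho–MacPherson [BM]. The difficulty is surjectivity, which generally fails in odd characteristic. Xue deduces it from an upper bound on the number of nilpotent orbits over $\mathbb F_q$. In the orthogonal cases her proof of this bound [X2, §§2–5] uses:

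- Hesselink's classification of the orbits over $\overline{\mathbb F}_2$ [H];
- normal forms for indecomposable form modules over $\mathbb F_q$, and isomorphisms between their direct sums;
- Spaltenstein's parametrization [S], followed by separate combinatorial bijections in types $B$ and $D$;
- a determination of the $O_{2n}$-orbits that split under $SO_{2n}$.

Fulman, Guralnick and Stong [FGS] recently rederived the symplectic and even orthogonal counts, using the Liebeck–Seitz classification [LS] and generating functions. I know of no earlier proof of the orthogonal cases that avoids classifying the orbits.

In type $C$ a shorter route is known. Kato [K2, §4] gives an equivariant bijection from his exotic nilpotent cone to the nilpotent cone of $\mathfrak{sp}_{2n}$, and the exotic orbits are indexed by pairs of partitions [K1, AH].

### What is new

We keep Xue's strategy of combining an injection with a count, but remove all four ingredients above. Two observations replace them.

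- A single fixed-point inequality (Lemma 2) bounds the number of orbits in types $B$ and $D$ by the number of exotic orbits.
- In type $D$ it is enough to count for the disconnected group $O_{2n}$, because $\gamma$ commutes with the diagram automorphism (§5).

We prove the required bound on exotic orbits directly, so no classification or count of nilpotent orbits is quoted. Finiteness of the number of orbits comes out of the proof. Section 6, which is not needed for the theorem, recovers Xue's formulas for the number of orbits over every $\mathbb F_q$. We do not recover her finer description of the individual orbits.

Two related facts were known. Achar, Henderson and Sommers [AHS] count points using a non-equivariant isomorphism between the type $B$ cone and the exotic cone. Guest, Previtali and Spiga [GPS] show that $Sp_{2n}(\mathbb F_q)$ has the same permutation character on vectors as on the cosets of $O^+_{2n}$ and $O^-_{2n}$ together. Neither result is used here.

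### Standard tools

Besides basic facts about algebraic groups, finite groups and sheaves, we use the following.

**(T1) Lang's theorem** [SS, I.2.7]. Let a connected group $H$ act on $M$, all defined over $\mathbb F_q$. Let $m\in M(\mathbb F_q)$, and suppose Frobenius acts trivially on $\pi_0(H_m)$. Then the $H(\mathbb F_q)$-orbits on $(Hm)(\mathbb F_q)$ correspond to the conjugacy classes of $\pi_0(H_m)$.

**(T2) Semismall maps** [BBD, BM]. Let $f:Z\to M$ be proper and surjective, with $Z$ smooth and irreducible of dimension $d$. If $\dim Z\times_MZ\le d$, then $f_!\Lambda[d]$ is a self-dual semisimple perverse sheaf. Suppose also that $f$ is *small*: for each $i>0$, the locus where the fibre has dimension $i$ has dimension less than $d-2i$. Then $f_!\Lambda[d]$ is the intermediate extension of its restriction to any dense open set.

**(T3) Cohomology of the flag variety** (Borel, Chevalley; see [D]). The $W$-module $H^*(G/T,\Lambda)$ is the coinvariant algebra of $W$, and so is the regular representation.

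## 2. Counting orbits over a finite field

Let $\mathbb F$ be a perfect field of characteristic 2. On $V=\mathbb F^{2n}$ take the quadratic form $Q_0(\xi)=\sum_{i=1}^n\xi_i\xi_{n+i}$. Its polar form $\langle\,,\rangle$ is symplectic. Call $x\in\operatorname{End}V$ *alternating* if $\langle xw,w\rangle=0$ for all $w$. We use two simple facts.

**(A)** An alternating $x$ is self-adjoint, by polarization. Hence $\langle x^iw,x^jw\rangle=0$ for all $i,j\ge0$, because this expression has the form $\langle u,u\rangle$ or $\langle xu,u\rangle$.

**(B)** An additive quadratic form on $V$ equals $\langle v,\cdot\rangle^2$ for a unique $v\in V$, because its square root is linear.

Let $\mathcal A$ be the set of nilpotent alternating operators. The set $\mathcal A\times V$ is Kato's exotic nilpotent cone. The normal form in the next lemma is that of [K1, AH, T].

**Lemma 1.** *The group $Sp(V)$ has at most $p_2(n)$ orbits on $\mathcal A\times V$.*

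*Proof.* Fix $(x,v)$, and let $R=\mathbb F[[t]]$ act on $V$ with $t$ acting as $x$. We first show that $V=L\oplus L'$, where $L,L'$ are Lagrangian submodules and $v\in L$.

Let $m$ be minimal with $x^m=0$, and choose $e,f$ with $\langle x^{m-1}e,f\rangle\ne0$. By (A), $Re$ and $Rf$ are isotropic. The matrix $(\langle x^ie,x^{m-1-j}f\rangle)_{0\le i,j<m}$ is triangular with nonzero diagonal. So $P=Re\oplus Rf$ is nondegenerate and free over $R/t^m$, and $V=P\oplus P^\perp$ as modules.

Write the $P$-component of $v$ as $x^be'$, with $e'\in P\setminus xP$ and $0\le b\le m$. Then $x^{m-1}e'\ne0$, so some $f'\in P$ has $\langle x^{m-1}e',f'\rangle\neq0$. As before, $P=Re'\oplus Rf'$ with both summands isotropic. Induction applied to $P^\perp$ now gives $L$ and $L'$.

The form identifies $L'$ with the dual module of $L$. So the orbit of $(x,v)$ is determined by the isomorphism class of the pair $(L,v)$.

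Write $L=\bigoplus_i Re_i$ with all $e_i\neq0$. After multiplying the $e_i$ by units, we have
$$v=\sum_i t^{b_i}e_i,\qquad \dim Re_i=a_i+b_i,\qquad a_i,b_i\ge0 .$$
Choose such a presentation with $\sum b_i$ minimal. Suppose that $a_i>a_j$ and $b_i<b_j$ for some $i,j$. The element
$$e_i'=e_i+(t-1)\,t^{\,b_j-b_i-1}e_j$$
is killed by $t^{a_i+b_i}$, so it can replace $e_i$ in the decomposition. But
$$t^{b_i}e_i+t^{b_j}e_j=t^{b_i}e_i'+t^{b_j-1}e_j,$$
which contradicts minimality. We can therefore number the summands so that both $(a_i)$ and $(b_i)$ are weakly decreasing. These two partitions have total size $n$, and they determine $(L,v)$. ∎

The key step is that an affine bundle has no more orbits than its vector bundle.

**Lemma 2.** *Let $\mathbb F$ be finite, let a finite group $H$ act linearly on $V$, and let $p:M\to A$ be a map of finite $H$-sets. Suppose that the additive group $V$ acts on $M$, simply transitively on each fibre of $p$, and that $h(m+v)=hm+hv$. Then*
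$$|M/H|\le|(A\times V)/H|.$$

*Proof.* Let $h\in H$ and $a\in A^h$. The set of fixed points of $h$ in $p^{-1}(a)$ is empty or is a single $V^h$-orbit. So $|M^h|\le|A^h|\,|V^h|$. Average over $H$ and apply Burnside's lemma. ∎

We now attach a set with a group action to each type.

**Type $B$.** Give $\widetilde V=V\oplus\mathbb Fz$ the quadratic form $v+cz\mapsto Q_0(v)+c^2$. Its polar form has radical $\mathbb Fz$. Its isometry group $SO_{2n+1}(\mathbb F)$ fixes $z$ and acts on $\widetilde V/\mathbb Fz=V$. This gives a bijection onto $Sp(V)$, since the unique lift of $g\in Sp(V)$ sends $v\in V$ to $gv+\sqrt{Q_0(gv)+Q_0(v)}\,z$. Let $M_B$ be the set of nilpotent elements of the Lie algebra
$$\mathfrak{so}_{2n+1}=\{y\in\operatorname{End}\widetilde V: yz=0,\ \langle yu,u\rangle=0\text{ for all }u\}.$$

**Type $C$.** The Lie algebra $\mathfrak{sp}(V)$ consists of the self-adjoint operators. Let $M_C$ be its set of nilpotent elements, with the action of $Sp(V)$.

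**Type $D$.** Let $\mathcal Q$ be the set of quadratic forms on $V$ with polar form $\langle\,,\rangle$. For every $Q\in\mathcal Q$, the Lie algebra of $O(Q)$ is the space of alternating operators. Its nilpotent cone is thus $\mathcal A$, independently of $Q$. We let $Q$ vary and put $M_D=\mathcal A\times\mathcal Q$, with the action of $Sp(V)$.

**Proposition 3.** *If $\mathbb F$ is finite, each of $M_B$, $M_C$, $M_D$ has at most $p_2(n)$ orbits.*

*Proof.* By Lemma 1 it suffices to compare each set with $\mathcal A\times V$.

*Type $B$.* An element $y\in\mathfrak{so}_{2n+1}$ induces an alternating operator $p(y)$ on $V$. Since $yz=0$, it is nilpotent exactly when $p(y)$ is. Two elements with the same image differ by a linear map $V\to\mathbb Fz$. So Lemma 2 applies to $p:M_B\to\mathcal A$, with $v$ acting by $y\mapsto y+\langle v,\cdot\rangle z$.

*Type $D$.* By (B), Lemma 2 applies to the projection $M_D\to\mathcal A$, with $v$ acting by $Q\mapsto Q+\langle v,\cdot\rangle^2$.

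*Type $C$.* We use Kato's bijection [K2]. For $y\in\mathfrak{sp}(V)$, the quadratic form $w\mapsto\langle yw,w\rangle$ is additive. By (B) there is a unique $v$ for which $x=y+\langle v,\cdot\rangle v$ is alternating. Let $C$ be the span of the vectors $x^iv$, $i\geq 0$. By (A), $x$ and $y$ agree on $C$. They also agree on $V/C$, so one is nilpotent exactly when the other is. Thus $y\mapsto(x,v)$ is an equivariant bijection $M_C\to\mathcal A\times V$. ∎

## 3. Counting local systems

**Lemma 4.** *Let a connected group $H$ act on a variety $M$, all defined over $\mathbb F_2$. Suppose that $|M(\mathbb F_q)/H(\mathbb F_q)|\le N$ for every power $q$ of 2. Then $|\Pi(H,M)|\le N$ over $k$. In particular there are finitely many orbits.*

*Proof.* First let $k=\overline{\mathbb F}_2$, and take points $m_1,\dots,m_s$ in distinct orbits. Choose $q$ so that each $m_i$ is rational and each component of each $H_{m_i}$ has a rational point. By (T1),
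$$\sum_i|\operatorname{Irr}\pi_0(H_{m_i})|\le N.$$
In particular $s\le N$. So we may take the $m_i$ to represent all the orbits, and the claim follows.

After extending scalars to an arbitrary $k$, the orbit maps $\bigsqcup_iH\to M$ are still jointly surjective, and the groups $\pi_0(H_{m_i})$ are unchanged. ∎

Over $k$, the group $Sp_{2n}$ is transitive on $\mathcal Q$, and the stabilizer of $Q_0$ is $O_{2n}$. So its orbits on $M_D$ correspond to the $O_{2n}$-orbits on $\mathcal A$, with the same stabilizers. Proposition 3 and Lemma 4 give the following.

**Corollary 5.** *Over $k$, each of the sets $\Pi(SO_{2n+1},M_B)$, $\Pi(Sp_{2n},M_C)$ and $\Pi(O_{2n},\mathcal A)$ has at most $p_2(n)$ elements.*

## 4. The Springer sheaf

This section is the standard argument of [L1, BM]. We write it out to show that it works for adjoint groups in characteristic 2 and needs no information about orbits.

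**Proposition 6.** *Part 1 of the theorem holds, and $\mathcal N=\operatorname{Ad}(G)\mathfrak n$. The complexes $S_\rho=K_\rho|_{\mathcal N}[d_0]$ are pairwise non-isomorphic simple $G$-equivariant perverse sheaves.*

*Proof. Step 1: the regular semisimple locus.* Since $G$ is adjoint, each root $\alpha$ belongs to a basis of the character lattice. Hence $d\alpha\ne0$ on $\mathfrak t$. If $d\alpha(h)=0$, the root subgroup $U_\alpha$ centralizes $h$. If no $d\alpha(h)$ vanishes, then $\ker\operatorname{ad}h=\mathfrak t$, so $G_h^\circ=T$. Thus $\mathfrak t_0$ is the complement of the hyperplanes $d\alpha=0$.

The differential of $\widetilde Y\to\mathfrak g$ at $(T,h)$ is $(y,h')\mapsto[y,h]+h'$, which is bijective. So this map is étale. The proper map $\varphi$ is therefore dominant, hence surjective.

The map $U\times\mathfrak t_0\to\mathfrak t_0+\mathfrak n$, $(u,h)\mapsto\operatorname{Ad}(u)h$, is an isomorphism. Indeed, in root coordinates the $\alpha$-component of $\operatorname{Ad}(u)h$ is $-d\alpha(h)u_\alpha$ plus a polynomial in $h$ and the coordinates $u_\beta$ of smaller height. This identifies $\widetilde Y$ with the open set $G\times^B(\mathfrak t_0+\mathfrak n)$ of $X$.

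Let $\delta(x)$ be the coefficient of $s^n$ in $\det(s+\operatorname{ad}x)$. This invariant polynomial equals $\prod_\alpha d\alpha(h)$ on $h+\mathfrak n$. So $\widetilde Y=\varphi^{-1}\{\delta\ne0\}$. It follows that $Y=\{\delta\neq0\}$ is open and dense, and that $\pi$ is finite étale.

An element of $G$ carrying one point of $\mathfrak t_0$ to another normalizes their common connected centralizer $T$. So the fibres of $\pi$ are the orbits of the free action $w(gT,h)=(gw^{-1}T,wh)$. Hence $\pi$ is a principal $W$-bundle. As $\widetilde Y$ is connected, $\operatorname{End}(\pi_!\Lambda)=\Lambda[W]$.

*Step 2: smallness.* Put $\nu=\dim\mathfrak n=d_0/2$. The $G$-orbit in $(G/B)^2$ indexed by $w$ has dimension $\nu+l(w)$. Over it, $X\times_{\mathfrak g}X$ is a vector bundle with fibre $\mathfrak b\cap{}^w\mathfrak b$, of dimension $n+\nu-l(w)$. Each of these $|W|$ pieces is irreducible of dimension $\dim\mathfrak g$. The function $\delta$ is not identically zero on any piece, since the fibre contains $\mathfrak t$.

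So the part of $X\times_{\mathfrak g}X$ over $\mathfrak g\setminus Y$ has dimension less than $\dim\mathfrak g$. Since the fibres over $Y$ are finite, $\varphi$ is small. Now (T2) gives part 1.

*Step 3: restriction to $\mathcal N$.* The nilpotent elements of $\mathfrak b$ are those of $\mathfrak n$. So $\varphi^{-1}(\mathcal N)=\widetilde{\mathcal N}:=G\times^B\mathfrak n$, which is smooth of dimension $d_0$. As $\varphi$ is surjective, $\mathcal N=\operatorname{Ad}(G)\mathfrak n$.

Repeat the count of Step 2 with $\mathfrak n$ in place of $\mathfrak b$. It shows that $Z=\widetilde{\mathcal N}\times_{\mathcal N}\widetilde{\mathcal N}$ has exactly $|W|$ irreducible components, all of dimension $d_0$. By base change and (T2), $S=K|_{\mathcal N}[d_0]$ is a self-dual semisimple perverse sheaf, and it is $G$-equivariant. Verdier duality and the Künneth formula give
$$\dim\operatorname{End}S=\dim H^0_c(\mathcal N,S\otimes S)=\dim H^{2d_0}_c(Z)=|W|.\tag{1}$$

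*Step 4: each $S_\rho$ is nonzero.* Restricting the cohomology of $K$ to $\{0\}$ and to $Y$ gives $W$-equivariant maps
$$H^*(K_0)=H^*(G/B)\longleftarrow H^*(X)\longrightarrow H^*(G/T\times\mathfrak t_0).$$
The left map is an isomorphism, because $X\to G/B$ is a vector bundle with zero section $\varphi^{-1}(0)$. The composite $\widetilde Y\to X\to G/B$ factors through the affine-space bundle $G/T\to G/B$. So the right map is an isomorphism onto $H^*(G/T)\otimes1$. By (T3), every $\rho$ occurs in $H^*(K_0)$. Hence $S_\rho\ne0$.

Finally, $S=\bigoplus\rho\otimes S_\rho$, so (1) reads
$$\sum_{\rho,\rho'}\dim\rho\,\dim\rho'\,\dim\operatorname{Hom}(S_\rho,S_{\rho'})=\sum_\rho(\dim\rho)^2 .$$
Since no $S_\rho$ is zero, this forces $\operatorname{End}S_\rho=\Lambda$ and $\operatorname{Hom}(S_\rho,S_{\rho'})=0$ for $\rho\ne\rho'$. The $S_\rho$ are semisimple, so they are simple and pairwise non-isomorphic. ∎

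## 5. Proof of the theorem

**Passing to the adjoint group.** Let $G'$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}=O_{2n}^\circ$, according to the type. Its nilpotent cone $\mathcal N'$ is $M_B$, $M_C$ or $\mathcal A$. The central isogeny $\iota:G'\to G$ is an isomorphism in type $B$. In the other types its kernel is the group scheme $\mu_2$ of scalars. So $\iota$ is bijective on points, and $\ker d\iota$ consists of scalar matrices.

Two nilpotent matrices cannot differ by a nonzero scalar, so $d\iota:\mathcal N'\to\mathcal N$ is injective. It is surjective because $d\iota$ is an isomorphism on root spaces and $\mathcal N=\operatorname{Ad}(G)\mathfrak n$. Thus $\iota$ matches the orbits and induces bijective homomorphisms of stabilizers. These give isomorphisms of component groups. Therefore
$$\Pi(G,\mathcal N)=\Pi(G',\mathcal N').\tag{2}$$

**Part 2 and injectivity.** By (2) and Corollary 5, $G$ has finitely many orbits on $\mathcal N$. So each simple equivariant perverse sheaf on $\mathcal N$ is $IC(\bar{\mathrm c},\mathcal F)[\dim\mathrm c]$ for a unique $(\mathrm c,\mathcal F)\in\Pi(G,\mathcal N)$. Proposition 6 now gives part 2 and shows that $\gamma$ is injective.

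**Surjectivity in types $B$ and $C$.** Corollary 5 gives $|\Pi(G,\mathcal N)|\le p_2(n)=|\widehat W|$. So $\gamma$ is bijective.

**Surjectivity in type $D$.** Let $\sigma\in O_{2n}\setminus SO_{2n}$ exchange the coordinates $\xi_n$ and $\xi_{2n}$. It induces an involution of $G$ that preserves the standard pair $(B,T)$, and $W\rtimes\langle\sigma\rangle=W(B_n)$. It acts on $\widetilde Y$, $X$ and $\mathfrak g$ compatibly with $\pi$ and $\varphi$, and it carries the action of $w$ to that of $\sigma(w)$. Hence $\gamma$ commutes with $\sigma$. So does the identification (2).

For a finite set $\Sigma$ with an involution, put
$$\|\Sigma\|=2\cdot\#\{\text{fixed points}\}+\#\{\text{orbits of size two}\}.$$
If $\Gamma$ has index two in a finite group $\widetilde\Gamma$, Clifford theory gives
$$\|\operatorname{Irr}\Gamma\|=|\operatorname{Irr}\widetilde\Gamma|.\tag{3}$$
Indeed, a fixed character has two extensions, and an exchanged pair induces one irreducible character. In particular $\|\widehat W\|=p_2(n)$. We also have
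$$\|\Pi(SO_{2n},\mathcal A)\|=|\Pi(O_{2n},\mathcal A)|.\tag{4}$$
To check this, fix an $O_{2n}$-orbit with stabilizer $J$.

- If $J\not\subset SO_{2n}$, it is a single $SO_{2n}$-orbit. Apply (3) to $\pi_0(J\cap SO_{2n})\subset\pi_0(J)$.
- If $J\subset SO_{2n}$, it consists of two $SO_{2n}$-orbits exchanged by $\sigma$. It then contributes $|\operatorname{Irr}\pi_0(J)|$ to both sides.

By (2), (4) and Corollary 5,
$$\|\Pi(G,\mathcal N)\|\le p_2(n)=\|\gamma(\widehat W)\|.$$
Every $\sigma$-orbit contributes positively to $\|\cdot\|$, so no $\sigma$-orbit lies outside $\gamma(\widehat W)$. Hence $\gamma$ is surjective. This completes the proof of the theorem. ∎

## 6. Complement: the number of orbits over $\mathbb F_q$

The exact counts of [X1] (see also [FGS]) follow from the theorem. Let $p(n/2)$ be the number of partitions of $n/2$, taken to be $0$ for odd $n$.

**Corollary 7.** *For every power $q$ of 2, the number of nilpotent orbits in the Lie algebra over $\mathbb F_q$ is:*

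- *$p_2(n)$ for $O_{2n+1}(\mathbb F_q)$ and $Sp_{2n}(\mathbb F_q)$;*
- *$\frac12\big(p_2(n)+3p(n/2)\big)$ for $SO^+_{2n}(\mathbb F_q)$;*
- *$\frac12\big(p_2(n)\pm p(n/2)\big)$ for $O^\pm_{2n}(\mathbb F_q)$.*

*Proof.* The case of $\mathfrak{so}_2$ is trivial, so we exclude it. Take $k=\overline{\mathbb F}_2$, and let $\mathrm{Fr}$ be the split Frobenius. We use a standard consequence of Lang's theorem (cf. [L2, 24.2]): the trace functions of the Frobenius-stable pairs $(\mathrm c,\mathcal F)$ form a basis of the $G'(\mathbb F_q)$-invariant functions on $\mathcal N'(\mathbb F_q)$.

The maps $\varphi,\pi$ and the $W$-action are defined over $\mathbb F_2$, so each $S_\rho$ is $\mathrm{Fr}$-stable. By the theorem, every pair is $\mathrm{Fr}$-stable. Thus the split group $G'(\mathbb F_q)$ has $|\widehat W|$ nilpotent orbits.

In type $D$, the involution $\sigma$ has $b=p(n/2)$ orbits of size two on $\widehat W$. It has $a$ fixed points, where $2a+b=p_2(n)$. So $|\widehat W|=a+2b$, and the first two assertions follow.

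Let $o^\pm$ be the number of orbits for $O^\pm_{2n}(\mathbb F_q)$. Since $\sigma$ permutes the basis above up to scalars, $o^+\le a+b$. The non-split Frobenius $\sigma\mathrm{Fr}$ fixes exactly $a$ pairs, so $o^-\le a$. Also $o^++o^-$ is the number of orbits on $M_D(\mathbb F_q)$. It remains to show that this number is $p_2(n)$.

This holds over some finite extension $\mathbb F_{q'}$, by the theorem, (4) and (T1). So Lemmas 1 and 2 are both sharp over $\mathbb F_{q'}$, which has two consequences.

First, the $p_2(n)$ normal forms of Lemma 1, which are defined over $\mathbb F_2$, are inequivalent over $\mathbb F_{q'}$ and hence over $\mathbb F_q$. Second, each $h\in Sp_{2n}(\mathbb F_q)$ fixes some $Q\in\mathcal Q(\mathbb F_{q'})$. This condition is a system of linear equations over $\mathbb F_q$ in the coefficients of $Q$, so $h$ fixes a point of $\mathcal Q(\mathbb F_q)$.

Both lemmas are therefore sharp over $\mathbb F_q$. Hence $o^++o^-=2a+b$, which forces $o^+=a+b$ and $o^-=a$. ∎
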